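\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\usepackage{times}

\let\oldendproof\endproof
\def\endproof{\qed\oldendproof}

\begin{document}

\title{Structure and Grid Drawing of Planar Learning Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Eppstein characterized the $st$-planar learning spaces and drew them in area quadratic in the number $m$ of concepts. We treat all planar learning spaces. We show that they are exactly the stacks of cubes and $st$-planar learning spaces glued along $4$-cycles, and we draw each of them in linear time, with straight edges and no crossings, on a $(2m-2)\times(2m-2)$ grid. The side length is optimal to within two among drawings with the source on the outer face, and no choice of outer face brings it down to $m+O(1)$. We also show that planar learning spaces have order dimension at most four and convex dimension at most five, and that both values occur.
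\end{abstract}

\section{Introduction}

A \emph{learning space} is a directed graph whose vertices are the sets of concepts that a student can know, and whose edges represent learning one more concept~\cite{DoiFal}. Equivalently, it is the cover graph of an antimatroid~\cite{KorLovSch}. It has one source and one sink, and it is \emph{$st$-planar} if it can be drawn without crossings so that these two vertices share a face. Eppstein~\cite{Epp} proved that an $st$-planar learning space with $m$ concepts and $n$ vertices can be drawn on an $(m+1)\times(m+1)$ grid in time $O(n)$. His \emph{upright-quad drawings} are dominance drawings in which each interior face is a convex quadrilateral with a horizontal bottom side and a vertical left side. The same objects are studied in lattice theory as slim semimodular lattices~\cite{CzeSch}.

As Eppstein observed, a planar learning space need not be $st$-planar: the cube is an example. Such a graph has no upright-quad drawing. General methods for planar graphs~\cite{FraPacPol,Sch} use an $O(n)\times O(n)$ grid, and since $n$ can be quadratic in $m$, they guarantee only area $O(m^4)$.

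Here we remove the hypothesis on the source and the sink. We prove that a learning space is planar if and only if it is a linear sequence of cubes and $st$-planar pieces, each glued to the next along a $4$-cycle (Theorem~\ref{thm:stack}). By nesting modified upright-quad drawings of the pieces, we draw every planar learning space on a $(2m-2)\times(2m-2)$ grid in linear time (Theorem~\ref{thm:draw}). If the source is to remain on the outer face, as it does in an upright-quad drawing, then the side length cannot be reduced by more than two. Even with a free choice of outer face, the grid of the $st$-planar case is too small (Theorem~\ref{thm:lower}).

The closest precedent we know for our decomposition is that of Seemann, Moulton, Stadler, and Hellmuth~\cite{SeeMouStaHel}, who build planar median graphs from cubes and squaregraphs by gluing along $4$-cycles. Like them, we cut at the $4$-cycles that do not bound faces. Learning spaces need not be median graphs, however, so the pieces are different, and here they are forced into a linear order. The gluing itself is a case of the Hall--Dilworth construction for lattices~\cite{HalDil}.

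Eppstein's results also show that $st$-planar learning spaces have order dimension and convex dimension at most two. Knauer and Trotter~\cite{KnaTro} showed that convex dimension is unbounded already for antimatroids of order dimension three. Posets with planar cover graphs have unbounded order dimension, but it is bounded in terms of their largest standard example~\cite{BlaMicTro,BlaHodMicSewTro}. Together with~\cite[Theorem~1.3]{KnaTro}, this implies some constant bound on the order dimension of planar learning spaces. We find the exact maximum of both parameters: four for order dimension and five for convex dimension (Theorems~\ref{thm:dim} and~\ref{thm:cdim}).

\section{Learning Spaces}

We write $A+x$ and $A-x$ for the addition and removal of an element. An \emph{antimatroid} over a finite set $U$ is a family of subsets of $U$, called \emph{states}, that includes $\emptyset$ and $U$ and satisfies two axioms:
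\begin{description}
\item[\textbf{[A1]}] Each nonempty state $A$ has an element $x$ for which $A-x$ is a state.
\item[\textbf{[A2]}] The union of two states is a state.
\end{description}
Its \emph{learning space} $G$ has the states as vertices, and an edge $A\to A+x$, \emph{labeled} $x$, whenever both sets are states and $x\notin A$. We call $G$ \emph{planar} if the underlying undirected graph is. Throughout, $m=|U|$ and $n$ is the number of states.

There is a directed path from $A$ to $B$ exactly when $A\subseteq B$~\cite[Lemma~1]{Epp}. Hence the \emph{interval} $[A,B]$, consisting of the states between $A$ and $B$, is a learning space over $B\setminus A$ once $A$ is removed from each state.

A \emph{square} is an interval $[S,S+x+y]$ with four states; its \emph{labels} are $x$ and $y$. It is a \emph{bottom square} if it contains the source $\emptyset$, and a \emph{top square} if it contains the sink $U$. A \emph{cube} is the learning space of all subsets of three elements. By A2, any two edges leaving a vertex span a square, and any three span a cube.

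We use the results of Eppstein in the following form. The two orderings in the statement are the label sequences of the two boundary paths of an upright-quad drawing; see also~\cite{CzeSch,KnaTro}.

\begin{theorem}[Eppstein~\cite{Epp}]
\label{thm:epp}
A learning space is $st$-planar if and only if there are orderings $x_0,\dots,x_{m-1}$ and $y_0,\dots,y_{m-1}$ of $U$ such that the states are the unions of a prefix of the first and a prefix of the second. In that case $n\le 1+m(m+1)/2$. The orderings, and for all states $A$ the lengths $X(A)$ and $Y(A)$ of their longest prefixes contained in $A$, can be found in time $O(n)$.
\end{theorem}

In this situation $A\subseteq B$ if and only if $X(A)\le X(B)$ and $Y(A)\le Y(B)$. The out-neighbors of a state $A\ne U$ are $A+x_{X(A)}$ and $A+y_{Y(A)}$. If these two differ, the first has the same $Y$-coordinate as $A$, and the second has the same $X$-coordinate.

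Two examples will recur. The \emph{prefix--suffix space} $P(u_1\dots u_m)$ is generated as above by an ordering and its reverse. It has $1+m(m+1)/2$ states, its bottom square has labels $u_1,u_m$, and any two consecutive elements label a top square. The \emph{tube} has the $4m-4$ states $A\cup\{z_1,\dots,z_i\}$, where $A\subseteq\{x,y\}$ and $0\le i\le m-2$. Its graph is the product of a $4$-cycle and a path.

\section{Stacks of Cubes and $st$-Planar Pieces}

We say that $G$ is \emph{glued along} the square $[S,T]$ if every state lies in $[\emptyset,T]$ or in $[S,U]$. Then every edge and every square also lies in one of these two intervals. Indeed, suppose that $A\not\supseteq S$, so that $A\subseteq T$. An out-neighbor $A+e$ with $e\notin T$ would lie in neither interval. So all out-neighbors of $A$, and their unions, lie in $[\emptyset,T]$.

Conversely, take antimatroids $\mathcal F_1$ and $\mathcal F_2$ over $U_1$ and $U_2$, where $U_1\cap U_2=\{x,y\}$ and these two elements label a top square of $\mathcal F_1$ and a bottom square of $\mathcal F_2$. With $S=U_1-x-y$, the family $\mathcal F_1\cup\{S\cup A\mid A\in\mathcal F_2\}$ satisfies A1. It satisfies A2 because every subset of $\{x,y\}$ belongs to $\mathcal F_2$. Thus any two such learning spaces can be glued.

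A \emph{piece} is a cube or an $st$-planar learning space. We call $G$ a \emph{stack} if it is a union of intervals $H_i=[S_{i-1},T_i]$, $1\le i\le k$, with $S_0=\emptyset$ and $T_k=U$, such that:
\begin{description}
\item[\textbf{[S1]}] Each $H_i$ is a piece, with at least three elements if $k>1$.
\item[\textbf{[S2]}] For $1\le i<k$, the interval $C_i=[S_i,T_i]$ is a top square of $H_i$ and a bottom square of $H_{i+1}$.
\end{description}
A stack is glued along each $C_i$, so each of its squares lies in a single piece. Its source lies only in $H_1$ and its sink only in $H_k$.

\begin{lemma}
\label{lem:separate}
Let $G$ be embedded in the sphere, and let $C=[S,T]$ be a square that does not bound a face. Then $\emptyset$ and $U$ lie strictly on opposite sides of $C$, and the subgraphs in the two closed sides are $[\emptyset,T]$ and $[S,U]$.
\end{lemma}

\begin{proof}
As $C$ has no chord, each open side contains a vertex. Let $A$ be any vertex in an open side. If that side does not contain $U$, a directed path from $A$ to $U$ meets $C$, so $A\subseteq T$. If it does not contain $\emptyset$, then likewise $A\supseteq S$. These conclusions cannot both hold, since $A\notin C$. So one side contains $\emptyset$ and only subsets of $T$, and the other contains $U$ and only supersets of $S$.
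\end{proof}

\begin{lemma}
\label{lem:piece}
If $G$ has an embedding in which every square bounds a face, then $G$ is a piece.
\end{lemma}

\begin{proof}
Suppose that some vertex has three outgoing edges, so that $G$ contains a cube. By Euler's formula the cube has six faces, of total length $24$, so each is bounded by a square. A further vertex of $G$ would lie in one of these faces, whose boundary would then have vertices on both sides. Hence $G$ is the cube.

Now let all out-degrees be at most two, and let $m\ge1$. If $q$ vertices have out-degree two, then $G$ has $q$ squares and $n-1+q$ edges, and therefore $q+1$ faces. Choose for each square a face that it bounds, and let $f$ be the one remaining face. We show that $\emptyset$ and $U$ both lie on $f$.

Consider a local minimum $A$ of the boundary walk of $f$, that is, a corner of $f$ between outgoing edges of $A$. If $A\neq\emptyset$, then $A$ also has an incoming edge. It therefore has two outgoing edges with just one corner between them, and this corner belongs to the face chosen for their square, a contradiction. So $A=\emptyset$. The source has either one corner, or two corners of which one belongs to a chosen face. Thus the walk has exactly one local minimum. It then has exactly one local maximum $V$, and every state on it is a subset of $V$.

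For any $e\in U$, choose an edge $A\to A+e$ with $A$ minimal. Every square containing this edge has $A$ as its lowest vertex, so there is at most one such square. The edge must therefore lie on $f$, and $e\in V$. It follows that $V=U$.
\end{proof}

\begin{theorem}
\label{thm:stack}
A learning space is planar if and only if it is a stack. The pieces of a planar learning space can be found in time $O(n)$.
\end{theorem}

\begin{proof}
Each piece has an embedding in which every square bounds a face. This is clear for the cube, and follows from Lemma~\ref{lem:separate} for an $st$-planar embedding. Given a stack, insert each $H_{i+1}$ into the face of $H_i$ bounded by $C_i$, reflecting it if necessary. Since $C_{i+1}\ne C_i$, the face needed for the next step survives. So stacks are planar.

For the converse, fix an embedding. We show by induction on $n$ that $G$ is a stack whose squares $C_i$ are exactly the nonfacial squares. If there are none, apply Lemma~\ref{lem:piece}. Otherwise, let $C=[S,T]$ be a nonfacial square with $|T|$ minimum. By Lemma~\ref{lem:separate}, $G$ is glued along $C$, and both $L=[\emptyset,T]$ and $R=[S,U]$ have at least three elements. In the induced embeddings of $L$ and $R$, the square $C$ bounds a face, and any other square bounds a face exactly when it does so in $G$.

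A nonfacial square of $L$ could not contain $T$, by Lemma~\ref{lem:separate}, and so would contradict the choice of $C$. Hence $L$ is a piece. By induction $R$ is a stack, and its bottom square $C$ lies in its first piece. This proves the claim.

An embedding can be found in linear time~\cite{HopTar}. Out-degrees are at most three, as the four-dimensional hypercube is not planar. So there are $O(n)$ squares, and each can be found and tested for being a face in constant time. We bucket sort the nonfacial squares by distance from the source. Then $H_i$ consists of $C_{i-1}$ (if $i>1$) and the previously unvisited vertices found by a backward search from $T_i$.
\end{proof}

It is convenient to have squares at both ends. A \emph{tower} is a stack with $m\ge3$, together with a bottom square $C_0=[S_0,T_0]$ and a top square $C_k=[S_k,T_k]$. These lie in $H_1$ and $H_k$ respectively. A single square counts as a tower with $k=0$. If $H_i$ has $m_i$ elements, then
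\begin{equation}
\label{eq:sum}
m-2=\sum_{i=1}^k (m_i-2).
\end{equation}

\begin{lemma}
\label{lem:tower}
Let $G$ be a planar learning space with $m\ge2$. Repeatedly deleting a source or sink of degree one reduces $G$ to a tower or a single vertex. Moreover, in time $O(n)$ we can find a tower over $U$ whose states include those of $G$. Any given bottom square of $G$ may be used as its square $C_0$.
\end{lemma}

\begin{proof}
Each deletion leaves an interval of $G$. Suppose that no more deletions are possible and more than one vertex remains, and rename the remaining ground set $U$. The source has two outgoing edges, so there is a bottom square. Let $A$ be a maximal state contained in two distinct in-neighbors $V$ and $W$ of the sink, and take out-neighbors $A+x\subseteq V$ and $A+y\subseteq W$. By maximality, $V$ is the only in-neighbor of the sink containing $A+x$, and $W$ is the only one containing $A+y$. So $x\ne y$, and $A+x+y$ is contained in no in-neighbor of the sink. Thus $[A,U]$ is a top square, and Theorem~\ref{thm:stack} gives a tower. No deletion destroys a square, so a given bottom square of $G$ can serve as $C_0$.

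To restore a deleted sink whose edge had label $e$, glue on top of $C_k$ a cube over $e$ and the labels of $C_k$. To restore a deleted source, glue such a cube below $C_0$. Each step adds four states. If the deletions left a single vertex, then $G$ is a path and is contained in a tube.
\end{proof}

\begin{corollary}
\label{cor:states}
The maximum number of states of a planar learning space with $m\ge2$ elements is $\max\{4m-4,\ 1+m(m+1)/2\}$. In particular, Eppstein's bound holds for all planar learning spaces when $m\ge5$.
\end{corollary}

\begin{proof}
We may assume that $G$ is a tower. Put $d=m_i-2$. The number of states of $H_i$ outside $C_{i-1}$ is $4=4d$ for a cube, and otherwise at most $d(d+5)/2\le d(m+3)/2$ by Theorem~\ref{thm:epp}. By~(\ref{eq:sum}), $n\le 4+(m-2)\max\{4,(m+3)/2\}$, which is the stated bound. It is attained by the tube or the prefix--suffix space.
\end{proof}

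\section{Framed Drawings}

We will draw each piece inside the top square of the preceding one. That square is generally not a rectangle, and it may share vertices with other squares $C_i$. We therefore need drawings that remain planar when their outer vertices move.

A \emph{frame} of size $w\ge1$ is a set $[\alpha,\alpha+w]\times[\beta,\beta+w]$ with $\alpha,\beta,w$ integers. Its four \emph{quadrants} are the closed quadrants that point away from it at its corners. For instance, its northeast quadrant is $\{(X,Y)\mid X\ge\alpha+w,\ Y\ge\beta+w\}$. A \emph{framed drawing} of $(G,C)$, where $C$ is a square of $G$, consists of a frame and the following data:
\begin{description}
\item[\textbf{[F1]}] A placement of the vertices of $G-C$ at integer points in the interior of the frame.
\item[\textbf{[F2]}] An assignment of the vertices of $C$, in cyclic order, to the four quadrants, such that \emph{every} placement of these vertices in their quadrants gives a planar straight-line drawing of $G$.
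\end{description}
In each such placement, the sides of $C$ avoid the interior of the frame and wind once around it, so $C$ bounds the outer face. By applying a symmetry of the frame, we may obtain any of the eight cyclic assignments.

For an edge between $v\notin C$ and $c\in C$, define its \emph{shadow} to be the open quadrant with apex $v$ that points in the same direction as the quadrant assigned to $c$.

\begin{lemma}
\label{lem:shadow}
Suppose that $G-C$ has a planar straight-line drawing as in F1, and that the vertices of $C$ are assigned to quadrants in cyclic order. If no shadow meets the drawing of $G-C$, and shadows of edges at different vertices of $C$ are disjoint, then F2 holds.
\end{lemma}

\begin{proof}
Wherever $c$ lies in its quadrant, the edge $vc$ lies in its shadow, apart from the point $v$. So it crosses neither $G-C$ nor an edge from $G-C$ to another vertex of $C$. If edges $vc$ and $v'c$ overlapped, one of $v,v'$ would lie in the shadow of the other edge.

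Each side of $C$ lies in a closed halfplane that is bounded by a side of the frame and avoids the interior of the frame. An edge having no endpoint in common with this side of $C$ has both endpoints outside the halfplane, and so avoids it. Finally, consider a side $cc'$ and another edge $cv$. The vertex $v$ lies outside the halfplane of $cc'$. Both $c$ and $v$ lie outside the halfplane of the other side of $C$ at $c'$. So neither segment contains the far endpoint of the other, and they meet only at $c$.
\end{proof}

A \emph{dominance drawing} places the states in $\mathbb R^d$ so that $A\subseteq B$ exactly when each coordinate of $A$ is at most the corresponding coordinate of $B$. The next fact is standard (compare~\cite{DiBTamTol}).

\begin{lemma}
\label{lem:dominance}
A dominance drawing of a learning space in $\mathbb R^2$, with straight edges, is planar.
\end{lemma}

\begin{proof}
No edge passes through a third vertex, since that state would lie strictly between its endpoints. In particular, edges with a common endpoint do not overlap. If edges $A\to B$ and $A'\to B'$ share a point, then $A\cup A'\subseteq B\cap B'$. The state $A\cup A'$ then lies in both $[A,B]$ and $[A',B']$, so it is a common endpoint.
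\end{proof}

\section{Drawing Planar Learning Spaces}

The main step is to draw one piece with its bottom square outermost, leaving room in its top square for a frame of any given size.

\begin{lemma}
\label{lem:step}
Let $H$ be a piece with $\ell\ge3$ elements, bottom square $B$, and top square $D$, and let $w\ge1$. Then $(H,B)$ has a framed drawing of size at most $w+2(\ell-2)$ whose frame contains a frame $R$ of size $w$ with the following property. For every placement of $B$ allowed by F2, the vertices of $D$ lie in fixed quadrants of $R$, one in each, in cyclic order.
\end{lemma}

\begin{proof}
If $\ell=3$, then $H$ is contained in a cube, so it suffices to draw the cube. Use the frame $[0,w+2]^2$. The graph $Z=H-B$ is a square. We draw it as an axis-parallel rectangle, with each vertex at the corner facing the quadrant of its neighbor in $B$, so that Lemma~\ref{lem:shadow} applies. If $D=Z$, take both this rectangle and $R$ to be $[1,w+1]^2$. Otherwise $D$ shares an edge with $B$. Assign the ends of this edge to the two northern quadrants, draw $Z$ as $[1,w+1]\times[1,2]$, and take $R=[1,w+1]\times[2,w+2]$.

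Now let $\ell\ge4$, so that $H$ is $st$-planar. Denote its ground set by $U$, and start from the dominance drawing $(X,Y)$ of Theorem~\ref{thm:epp}. The square $B$ consists of $\emptyset$, $\{x_0\}$, $\{y_0\}$, and $c=\{x_0,y_0\}$. The only possible states outside $B$ with at most two elements are
\[
p=\{x_0,x_1\}\ \ (\text{if } x_1\ne y_0)\qquad\text{and}\qquad q=\{y_0,y_1\}\ \ (\text{if } y_1\ne x_0),
\]
at $(2,0)$ and $(0,2)$ respectively. Statements about $p$ or $q$ are to be ignored when that state is absent. The edges between $B$ and $H-B$ are $\{x_0\}\to p$, $\{y_0\}\to q$, and the edges leaving $c$. Write $D=[S,U]$, and let $S$ be at $(a,b)$. We make three changes, each of which leaves a dominance drawing.

First, move $U$ from $(\ell,\ell)$ to $(\ell-1,\ell-1)$. All other states have coordinates at most $\ell-1$. None is at this point, since otherwise $x_{\ell-1}=y_{\ell-1}$, this element would belong to no state but $U$, and $U$ would have only one in-neighbor.

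Second, if $x_2=y_0$, move $p$ to $(3,0)$. In this case $p+y_0$ is the only out-neighbor of $p$, so every proper superset of $p$ has $X\ge3$. The states with $Y=0$ are $\emptyset$, $\{x_0\}$, and $p$, so dominance is preserved. The moved vertex is not in $D$: by its size it could only be $S$, which has two out-neighbors. Symmetrically, if $y_2=x_0$, move $q$ to $(0,3)$. Now every out-neighbor $u$ of $c$ satisfies
\begin{equation}
\label{eq:corner}
X(u)\le X(p)\qquad\text{and}\qquad Y(u)\le Y(q).
\end{equation}
Indeed, $u$ has three elements, so $X(u)\le3$. Equality forces $u=\{x_0,x_1,x_2\}$ and hence $x_2=y_0$, in which case $X(p)=3$. The second inequality is symmetric.

Third, add $w-1$ to every $X$-coordinate greater than $a$ and every $Y$-coordinate greater than $b$. This preserves dominance and~(\ref{eq:corner}). Let $R=[a,a+w]\times[b,b+w]$. The states $S$, $S+x_a$, $U$, and $S+y_b$ now lie in its southwest, southeast, northeast, and northwest quadrants respectively.

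All coordinates lie between $0$ and $w+\ell-2$. Use the frame $[-1,w+\ell-1]^2$, whose size is $w+\ell\le w+2(\ell-2)$. Keep the positions of the vertices of $H-B$, whose drawing is planar by Lemma~\ref{lem:dominance}. Assign $c$, $\{x_0\}$, $\emptyset$, and $\{y_0\}$ to the southwest, southeast, northeast, and northwest quadrants respectively. The squares $B$ and $D$ can share only the vertex $c=S$, and in that case the quadrant assigned to $c$ is contained in the southwest quadrant of $R$. So $D$ lies as required.

It remains to check the shadows. Those of the edges from $B$ to $p$ and $q$ are
\[
\{X>X(p),\ Y<0\}\qquad\text{and}\qquad\{X<0,\ Y>Y(q)\}.
\]
They miss each other and the drawing of $H-B$. The shadow of an edge $c\to u$ is $\{X<X(u),\ Y<Y(u)\}$, which misses both of them by~(\ref{eq:corner}). If it met an edge of $H-B$, it would contain the lower endpoint of that edge. But a vertex of $H-B$ in this shadow would be a proper subset of $u$, hence $p$ or $q$, contrary to~(\ref{eq:corner}). So Lemma~\ref{lem:shadow} applies.
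\end{proof}

When $\ell\ge4$, every square of $H$ disjoint from $B$ is still drawn as an upright quadrilateral. In this sense the drawings below are nested upright-quad drawings.

\begin{theorem}
\label{thm:draw}
Every planar learning space with $m\ge2$ elements and $n$ states has a planar straight-line drawing on a grid of $(2m-2)\times(2m-2)$ points, with the source on the outer face. It can be found in time $O(n)$, and any given bottom square may be required to bound the outer face.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:tower} we may assume that $G$ is a tower. Let $G_i=[S_i,U]$. We construct, for $i=k,k-1,\dots,0$, a framed drawing of $(G_i,C_i)$ of size at most $1+2\sum_{j>i}(m_j-2)$. For $G_k=C_k$ a frame of size one suffices.

Given a framed drawing of $(G_i,C_i)$ of size $w$, apply Lemma~\ref{lem:step} to $H_i$ with $B=C_{i-1}$ and $D=C_i$. Copy the positions of $G_i-C_i$ into $R$, using the symmetry that matches the two assignments of $C_i$ to quadrants. Consider any allowed placement of $C_{i-1}$. Then $H_i$ is drawn without crossings, and so is $G_i$, which lies on or inside $C_i$.

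Since $C_i$ contains the sink of $H_i$, Lemma~\ref{lem:separate} shows that it bounds a face of $H_i$. The source of $H_i$ lies on the outer face and not on $C_i$, so it is outside $C_i$. The face bounded by $C_i$ is therefore its inside. Hence $G_{i-1}=H_i\cup G_i$ is drawn without crossings, completing the induction.

By~(\ref{eq:sum}), the last frame has size at most $2m-3$. Put the vertices of $C_0$ at its corners. As for the running time, the pieces have total size $O(n)$, and each is drawn in linear time by Theorem~\ref{thm:epp}. We do not perform the copying explicitly. Instead we record one symmetry and translation per piece, and compose these from the outside in.
\end{proof}

The first part of the next theorem is the nested-cycles argument of~\cite{DolLeiTri,FraPacPol}. The second part rules out the $(m+1)\times(m+1)$ grid, whichever face is outermost.

\begin{theorem}
\label{thm:lower}
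Consider a planar straight-line grid drawing of the tube with $m\ge3$ elements.
\begin{enumerate}
\item If the bottom square with labels $x,y$ bounds the outer face, the grid has at least $2m-2$ rows and columns. If the source is on the outer face, it has at least $2m-4$ rows and columns.
\item For any outer face, if the grid is square then its side is at least $m+\Omega(\log m)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $Q_0,\dots,Q_{m-2}$ be the disjoint squares with labels $x,y$, in order. The tube is $3$-connected, so its faces are the same in every embedding: $Q_0$, $Q_{m-2}$, and the squares between consecutive $Q_j$. If $Q_0$ or $Q_{m-2}$ bounds the outer face, all $Q_j$ are nested. If the outer face lies between $Q_j$ and $Q_{j+1}$, then $Q_j,\dots,Q_0$ and $Q_{j+1},\dots,Q_{m-2}$ form two nests, each outside the other. A nest of $r$ disjoint polygons needs $2r$ rows and $2r$ columns. This proves the first part, since a face at the source is either $Q_0$ or lies between $Q_0$ and $Q_1$.

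For the second part, suppose that the drawing lies in $[0,N]^2$, where $N=m+c$, $0\le c\le m/2$, and $m$ is large. A nest has at most $(N+1)/2$ polygons. So there are two nests, each with at least $m-1-(N+1)/2=N/2-c-3/2$ polygons. Number the polygons of each nest $0,1,\dots$ from the outside. Polygon $i$ lies in $[i,N-i]^2$, so both innermost polygons lie in a central box of side at most $2c+5$. A segment joining them has length at most $\sqrt2\,(2c+5)$ and meets every polygon of the first nest.

An integer point is at distance at least $1/L$ from any segment of length $L$ that has integer endpoints and does not contain it. Hence polygons $i$ and $i+1$ are at distance at least $1/(\sqrt2\,(N-2i))$. If the first nest has $r$ polygons, we obtain
\[
2(2c+5)\ \ge\ \sum_{i=0}^{r-2}\frac1{N-2i}\ \ge\ \frac12\ln\frac{N}{2c+5}-O(1),
\]
and so $c=\Omega(\log m)$.
\end{proof}

\section{From Stacks to Dimension Bounds}

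The \emph{order dimension} of $G$ is the least $d$ for which it has a dominance drawing in $\mathbb R^d$. Its \emph{convex dimension} is the least number of chains of states that \emph{generate} it, meaning that every state is a union of members of the chains. Both are at most two for $st$-planar learning spaces, by Theorem~\ref{thm:epp}.

In a tower, call the elements of $T_i\setminus T_{i-1}$ \emph{new} in $H_i$. The other elements of $H_i$ are the two labels of $C_{i-1}$. If $H_i$ is $st$-planar, these labels are the first elements $x_0$ and $y_0$ of its two orderings.

\begin{theorem}
\label{thm:dim}
Every planar learning space has a dominance drawing in $\{0,\dots,m\}^4$. Some planar learning space has order dimension exactly four.
\end{theorem}

\begin{proof}
The case $m\le1$ is trivial, so by Lemma~\ref{lem:tower} we may assume that $G$ is a tower. Call an element \emph{special} if it labels some $C_i$ or is new in a cube. A cube has three special elements. The special elements of an $st$-planar piece $H_i$ are the labels of $C_{i-1}$ and $C_i$, at most four in all. Working upward from $C_0$, we can therefore color the special elements with four colors so that the labels of $C_0$, and the special elements of each piece, have distinct colors.

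We build a sequence $\sigma_j$ of elements for each color $j$. Begin by putting each label of $C_0$ into the sequence of its color. Then, for $i=1,\dots,k$, append each new special element of $H_i$ to the sequence of its color. If $H_i$ is $st$-planar, also append its nonspecial elements twice: in the $x$-ordering to the sequence with the color of $x_0$, and in the $y$-ordering to the sequence with the color of $y_0$.

We claim that whenever $e$ belongs to a state $A$, some $\sigma_j$ has a prefix that ends with $e$ and is contained in $A$. This is clear for the labels of $C_0$, so let $e$ be new in $H_i$. Then $A\not\subseteq T_{i-1}$, so $A\supseteq S_{i-1}$. Before step $i$, the sequence $\sigma_j$ contains only elements of $S_{i-1}$ and possibly a label of $C_{i-1}$ of color $j$. If $e$ is special, its color differs from those of both labels, and nothing else is appended to its sequence in step $i$. So the claim holds for $e$.

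If $e$ is not special, observe that $A\cap T_i$ is a state of $H_i$: either $A\subseteq T_i$, or $A\supseteq S_i$ and $A\cap T_i\in C_i$. So $A$ contains the prefix ending with $e$ of one of the two orderings of $H_i$, say the $x$-ordering. The sequence with the color of $x_0$ then satisfies the claim.

Let $X_j(A)$ be the length of the longest prefix of $\sigma_j$ contained in $A$. These four coordinates are monotone. If $e\in A\setminus B$, the claim gives a $j$ with $X_j(A)>X_j(B)$. So they form a dominance drawing.

For the lower bound, we write sets and orderings as strings of digits. Stack $P(0123)$, $P(145672)$, the cube over $568$, and the cube over $589$, in this order, gluing along the squares with labels $12$, $56$, and $58$. The result is planar by Theorem~\ref{thm:stack}. Suppose that it has a dominance drawing in $\mathbb R^3$.

Let $M_e$ be the union of all states omitting $e$. A \emph{marked state} is a pair $(A,e)$ with $e\in A$. Color it with a coordinate in which $A$ exceeds $M_e$. Say that $(A,e)$ and $(B,f)$ \emph{conflict} if $f\notin A$ and $e\notin B$. Conflicting pairs have different colors, since a common coordinate $X$ would give
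\[
X(A)>X(M_e)\ge X(B)>X(M_f)\ge X(A).
\]
We indicate marks by underlining, and argue in four steps.
\begin{enumerate}
\item The pairs $012347\underline8$ and $0123467\underline9$ conflict with each other, and both conflict with $0314\underline5$ and $03276\underline5$. So the last two share a color, say red.
\item The pairs $031\underline4$ and $032\underline7$ conflict with each other. They also conflict with $03276\underline5$ and $0314\underline5$ respectively. So we may call their colors green and blue respectively.
\item Both $01\underline2$ and $3\underline2$ conflict with $031\underline4$ and $0314\underline5$, and so are blue. Both $0\underline1$ and $32\underline1$ conflict with $032\underline7$ and $03276\underline5$, and so are green.
\item The pair $\underline0$ conflicts with $3\underline2$ and $32\underline1$, and the pair $\underline3$ conflicts with $01\underline2$ and $0\underline1$. So $\underline0$ and $\underline3$ are both red.
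\end{enumerate}
But $\underline0$ and $\underline3$ conflict, a contradiction.
\end{proof}

\begin{theorem}
\label{thm:cdim}
Every planar learning space has convex dimension at most five, and this value is attained.
\end{theorem}

\begin{proof}
A state comparable to all others can be added to any chain. So by the first part of Lemma~\ref{lem:tower} it suffices to treat a tower. We show by induction on $i$ that $[\emptyset,T_i]$ is generated by five chains $K_1,\dots,K_5$, possibly empty, whose members are contained respectively in
\[
S_i,\qquad S_i+x,\qquad S_i+y,\qquad T_i,\qquad T_i,
\]
where $x,y$ are the labels of $C_i$. For $i=0$, use $\emptyset$, $\{x\}$, and $\{y\}$ as one-member chains. For the inductive step write $C_i=[S,T]$ and $C_{i+1}=[S',T']$. A label of $C_i$ \emph{persists} if it also labels $C_{i+1}$; otherwise it belongs to $S'$. After extending the chains, we need only find three of them bounded by $S'$ and by its two out-neighbors in $C_{i+1}$.

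Suppose that $H_{i+1}$ is a cube, with new element $z$. Adding $S+z$ to $K_1$ generates all its states. If both labels persist, then $S'=S+z$, and $K_1,K_2,K_3$ keep their roles. Otherwise we may assume that $x$ persists and $S'=S+y$. Then $K_3,K_2,K_1$ are bounded by $S'$, $S'+x$, $S'+z$ respectively.

Suppose instead that $H_{i+1}$ is $st$-planar, with $x_0=x$ and $y_0=y$. Add to $K_2$ the unions of $S$ with the nonempty proper prefixes of the $x$-ordering, and extend $K_3$ in the same way with the $y$-ordering. This generates all states of $H_{i+1}$, including $T'$, which is the union of two of its in-neighbors. If neither label persists, then $K_1,K_4,K_5$ are all bounded by $T\subseteq S'$.

Otherwise we may assume that $x$ persists. Every state of $H_{i+1}$ that omits $x$ is the union of $S$ with a prefix of the $y$-ordering. Since $S'\ne S$ is such a state, $y\in S'$, and the second label $z$ of $C_{i+1}$ is new. The state $S'+z=T'-x$ also omits $x$, so it is the largest member of $K_3$. Thus $K_1,K_4,K_3$ are bounded by $S'$, $S'+x$, $S'+z$ respectively. This completes the induction.

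For the lower bound, stack $P(0123)$, $P(142)$, and the cube over $145$, gluing along the squares with labels $12$ and $14$. The five states
\[
012,\qquad 123,\qquad 0134,\qquad 0234,\qquad 0235
\]
are pairwise incomparable, and each has exactly one in-neighbor. None is a union of smaller states, so each must belong to a different generating chain.
\end{proof}

\section{Conclusions}

We have described all planar learning spaces as stacks of cubes and $st$-planar pieces. This description gives linear-time drawings of quadratic area, and the exact maxima of the number of states, the order dimension, and the convex dimension.

The bound on convex dimension fails as soon as one vertex is exempted from planarity. Take a prefix--suffix space over a set $U$ of $r\ge2$ elements and a further element $e$, and add the states $U+e$ and $U-u+e$ for all $u\in U$. The result is a learning space that becomes planar when its sink is deleted. Its $r$ states $U-u+e$ are incomparable and have one in-neighbor each, so its convex dimension is at least $r$.

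Our grid is optimal when the outer face is a prescribed bottom square, and its side is within two of optimal when the outer face need only contain the source. When the outer face may be chosen freely, the area $O(m^2)$ is still asymptotically optimal by Corollary~\ref{cor:states}. In that setting we have not determined the best side length, which lies between $m+\Omega(\log m)$ and $2m-2$. We also do not know whether an $O(m)\times O(m)$ grid suffices when an arbitrary face is prescribed as the outer face.

\raggedright
\end{document}
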